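\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\resolve}{\texttt{resolve}}

\title{Computing the Minimum Wheeler DFA in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wheeler automaton can be searched for a pattern almost as if it were a string. A natural way to index a regular language is therefore to build the smallest Wheeler DFA that accepts it, when there is one. This automaton may be exponentially larger than the minimum DFA of the language, so the cost of building it is measured against its number $m_w$ of transitions. Becker, Cenzato, Prezza, and Puttini (ESA 2026) build it from the minimum DFA in $O(m_w\log m_w)$ time.

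We give a deterministic word-RAM algorithm that takes $O(m_w)$ time and space, which is optimal. It applies to automata of any topology over integer alphabets of polynomial size. The logarithm in the earlier bound pays for one predecessor search per transition. We show that, apart from a small fraction, these searches can either be answered locally or be postponed and answered in polylogarithmically many batches.
\end{abstract}

\section{Introduction}

A text can be indexed so that finding a pattern takes time proportional to the length of the pattern. Labeled graphs, which are used in pangenomics to represent many genomes at once, are less forgiving: Equi et al.~\cite{Equi} gave a conditional quadratic lower bound for finding a pattern in them.

The \emph{Wheeler automata} of Gagie et al.~\cite{GMS} form a class to which this bound does not apply. Their states can be arranged in a line that agrees with the co-lexicographic order of the strings reaching them, and this suffices for indexes based on the Burrows--Wheeler transform to work. A language accepted by a Wheeler automaton is a \emph{Wheeler language}. Every finite language is one. An automaton for a Wheeler language need not be Wheeler itself, however, and must then be converted before it is indexed. Alanko et al.~\cite{ADPP} asked for the best conversion.

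\begin{problem}\label{prob}
The input is the minimum DFA $\DD$ of a Wheeler language $\LL$. Compute the Wheeler DFA $\DD_w$ for $\LL$ with the fewest states.
\end{problem}

Since $\DD_w$ can be exponentially larger than $\DD$~\cite{ADPP}, the most one can ask of an algorithm that lists its transitions is time proportional to their number.

\paragraph{State of the Art.}
Write $n,m$ for the numbers of states and transitions of $\DD$, and $n_w,m_w$ for those of $\DD_w$. Then $n-1\le m\le m_w$ and $n_w-1\le m_w$. For acyclic inputs, Alanko et al.~\cite{ADPP} obtained $O(m_w\log m_w)$ time. D'Agostino et al.~\cite{DMP} handled all inputs in $O(n^3n_w+n^2\sigma n_w\log n_w)$ time, for an alphabet of size $\sigma$. The best bound we are aware of is due to Becker, Cenzato, Prezza, and Puttini~\cite{BCPP}, who achieve $O(m_w\log m_w)$ for all inputs.

Their algorithm asks, for each transition, for the nearest states in a growing list that have an outgoing transition with a given letter. This is a dynamic \emph{colored predecessor} query. The general-purpose structures for such queries~\cite{Mortensen,Kopelowitz} have doubly logarithmic costs, so substituting them does not give linear time. Linear bounds are known when the input is already Wheeler: for minimizing a Wheeler DFA~\cite{ACP}, and for determinizing a Wheeler NFA whose order is given~\cite{BGPT}.

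\paragraph{Our Contributions and Techniques.}
We work on a word RAM with multiplication, whose words are long enough to address the output. Letters are integers bounded by a polynomial in $m$.

\begin{theorem}\label{thm:main}
Let $\DD$ be the minimum DFA of a Wheeler language $\LL$, and let $m_w$ be the number of transitions of the minimum Wheeler DFA $\DD_w$ for $\LL$. A deterministic algorithm computes $\DD_w$ and its Wheeler order from $\DD$ in $O(m_w)$ time and $O(m_w)$ words of space.
\end{theorem}

The hidden constant does not depend on the alphabet size. The theorem follows from a version with a budget, which does not assume that the language is Wheeler.

\begin{theorem}\label{thm:budget}
Given any minimum DFA $\DD$ with $m$ transitions and an integer $M\ge m$ that fits in a word, a deterministic algorithm does one of the following in $O(M)$ time and space. It returns the minimum Wheeler DFA for the language of $\DD$, with its Wheeler order, or it correctly reports that no Wheeler DFA with at most $M$ transitions accepts this language.
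\end{theorem}

A DFA that is not minimum can first be minimized, in $O(m\log n)$ time in general~\cite{VL} and in linear time if it is acyclic~\cite{Revuz}. For acyclic DFA, such as the pangenome graphs considered in~\cite{BCPP}, the whole conversion is thus linear in the input plus the output. Our results are asymptotic. The constants are large, and we report no implementation.

We keep two ingredients of earlier work: starting from a sorted spanning tree~\cite{ADPP,BCPP}, and the rule of~\cite{BCPP} for inserting a transition, which we extend to sets of transitions. What is new is the order of the insertions and the proof that polylogarithmically many batches suffice. That proof combines the heavy-child argument of Sleator and Tarjan~\cite{ST} with a doubling of path lengths, as in prefix doubling on graphs~\cite{SVM}. To process the batches we extend a list-labeling technique of Munro, Navarro, and Nekrich~\cite{MNN}.

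\paragraph{Intuitive Description of our Results.}
The algorithm grows a Wheeler DFA in which some transitions are still \emph{pending}. Inserting one of them is cheap once we know its position among the existing transitions with the same letter. The insertion may create states, and these bring new pending transitions.

Positions can be found for many transitions at once by radix sorting, and we show how to afford polylogarithmically many such batches. Batches alone are not enough, since a long path of new states is discovered one transition at a time. Between batches we therefore insert transitions individually. The sorted automaton is cut into blocks of polylogarithmic size. If a transition with the same letter exists in the same block, or at an adjacent state, the position can be read off from it. In addition, each block receives a logarithmic number of \emph{hint} letters, and for each of them we pay for one slow search.

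The hints are chosen so that a word which already labels a path of the automaton can be followed again, from any other state, with only polylogarithmically many waits for a batch. After a prefix of the word has been read, the possible states form an interval. If this interval is short, it represents few states of $\DD$. Then, at all but a few steps, every state in it continues with the next letter, and the transition spreads from neighbor to neighbor. If the interval is long, it contains states at which blocks begin. Each of these votes for the letter leading to its heavy child in a spanning tree. At all but a few steps a large majority votes for the next letter of the word, which makes that letter a hint.

Consequently, once all words of length $k$ that label paths of $\DD$ also label paths of the automaton, polylogarithmically many batches achieve the same for length $2k+1$. After logarithmically many doublings nothing is pending.

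\section{Preliminaries}

Let $[h]=\{1,\dots,h\}$. After a radix sort we may assume that the alphabet is $\Sigma=[\sigma]$ with $\sigma\le m$, and that the transitions leaving each state are sorted by letter. We exclude the trivial case $m=0$. The \emph{co-lexicographic} order $\preceq$ compares strings from their last letters backwards, and a proper suffix of a string precedes it. The strings with a given suffix form an interval of this order. Sets of strings are ordered by $\preceq$ unless we say otherwise.

Transition functions are partial. A string $\alpha$ is \emph{readable} in a DFA $\A$ if it labels a path from the initial state, and then $\A(\alpha)$ is the end of that path. The input is $\DD=(Q,\Sigma,\delta,q_0,F)$ and its language is $\LL$. Since $\DD$ is minimum, the strings readable in it form the set $P$ of prefixes of words in $\LL$. The \emph{color} of $\alpha\in P$ is $c(\alpha)=\DD(\alpha)$. Two strings of $P$ have the same color exactly when they are Myhill--Nerode equivalent. The \emph{type} of $\alpha$ is the pair formed by its last letter and its color; the empty string $\epsilon$ has a type of its own. We write $\deg q$ for the out-degree of $q\in Q$, and $\deg\alpha=\deg c(\alpha)$.

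\begin{definition}[Wheeler DFA~\cite{GMS}]
A DFA is a \emph{Wheeler DFA} (WDFA) if its initial state is the only state without incoming transitions, and its states have a total order $\le$, starting at the initial state, such that all transitions $(u,a,u')$ and $(v,b,v')$ satisfy:
\begin{itemize}
\item[(W1)] if $a\prec b$, then $u'<v'$;
\item[(W2)] if $a=b$ and $u<v$, then $u'\le v'$.
\end{itemize}
\end{definition}

\begin{lemma}[{\cite[Lemma 3]{Conte}}]\label{lem:mono}
If $\alpha\preceq\beta$ are readable in a WDFA $\A$, then $\A(\alpha)\le\A(\beta)$.
\end{lemma}

The minimum WDFA of a Wheeler language is unique up to isomorphism~\cite{ADPP}. We also use the following tools, all deterministic and of linear space.
\begin{itemize}
\item[(T1)] The strings spelled from the root to the nodes of an $n$-node trie over $[\sigma]$ can be sorted by $\preceq$ in $O(n+\sigma)$ time~\cite{FLMM}.
\item[(T2)] With word size $w$, a set of $w^{O(1)}$ keys of $O(w)$ bits supports insertion, deletion, predecessor, and successor in $O(1)$ time~\cite{PT}. We call it a \emph{small set}.
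\item[(T3)] A list supports insertion at a given position, marking an element, and finding the nearest marked element before a given one, in $O(1)$ amortized time~\cite{IA}.
\item[(T4)] A list can be kept in the leaves of a $(2,4)$-tree in $O(1)$ amortized time per insertion at a given position~\cite{HM}.
\item[(T5)] A rooted tree supports adding a leaf in $O(1)$ time, and finding the ancestor of a node at a given depth in logarithmic time~\cite{Myers}.
\end{itemize}

\section{Formal Description of the Algorithm}

Algorithm~\ref{alg} receives $\DD$ and a bound $N\ge\max(n+m,3)$ on the number of states plus transitions that it may create. Its parameters are
\[
\ell=\lceil\log_2N\rceil,\qquad B=\ell^4,\qquad R=65B(\ell+1)^2 .
\]
It runs $\ell$ \emph{phases} of $R$ \emph{rounds} each. This section says what the algorithm does, and Section~\ref{sec:analysis} supplies the data structures. Table~\ref{tab} collects the notation.

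\begin{table}[ht]
\centering
\begin{tabular}{|c|p{10.6cm}|}
\hline
$T$ & The current states; a prefix-closed subset of $P$.\\\hline
slot & A string $ua\in P$ with $u\in T$; resolved if it is in $X$, otherwise pending.\\\hline
$X$ & The resolved slots together with $\epsilon$.\\\hline
$\st(x)$ & The state in the run of $X$ that contains $x$.\\\hline
$\A$ & The current WDFA, with transitions $(u,a,\st(ua))$ for $ua\in X$.\\\hline
$t_q$ & The string leading to $q$ in a fixed spanning tree of $\DD$.\\\hline
$g_1,\dots,g_h$ & The guides: the states in which blocks begin at the start of the phase.\\\hline
$Q_i$ & The colors of the states in zone $i$ at the start of the phase.\\\hline
$H_i$ & The hint letters of the blocks with index $i$.\\\hline
\end{tabular}
\caption{Notation for Algorithm~\ref{alg}.}\label{tab}
\end{table}

We name each state by one string that reaches it. These strings are nodes of a trie and are never written out. A \emph{run} of a finite set $X\subseteq P$ is a maximal interval of $X$ whose elements have the same type.

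\begin{definition}[Configuration]
A \emph{configuration} is a pair $(T,X)$ of finite subsets of $P$ such that $\epsilon\in T\subseteq X\subseteq\{\epsilon\}\cup T\Sigma$ and every run of $X$ contains exactly one element of $T$.
\end{definition}

The elements of $T$ are the \emph{states}, and $\st(x)$ is the state in the run of $x\in X$. The \emph{slots} of a state $u$ are the strings $ua\in P$ with $a\in\Sigma$. A slot is \emph{resolved} if it belongs to $X$, and \emph{pending} otherwise. The configuration defines a DFA $\A$ with state set $T$, initial state $\epsilon$, final states $\{u\in T:c(u)\in F\}$, and a transition $(u,a,\st(ua))$ for each resolved slot $ua$.

\paragraph{Initialization.}
Fix a spanning tree of $\DD$ rooted at $q_0$, and let $t_q$ be the label of the tree path to $q$. We start with $T=X=\{t_q:q\in Q\}$, sorted by (T1).

Each state $u$ owns $1+\deg u$ consecutive \emph{cells}: a head cell, followed by one cell for each of its slots. All cells form one list, ordered by owner. The list is cut into \emph{blocks} of consecutive cells. Cells are inserted one at a time, including the initial ones, and a new cell joins the block of the cell before it. A block that reaches $2B$ cells is split into two blocks of $B$ cells. The block of a slot is the block of its cell. The algorithm \emph{aborts} as soon as the number of cells would exceed $N$.

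\paragraph{Function $\resolve(Y)$.}
This function inserts a set $Y$ of pending slots into $X$. An inserted slot $y$ may join a run, form a new run between two runs, or cut a run in two. These are the three cases of~\cite{BCPP}. In the last two cases $y$ becomes a state. When a run is cut, one part keeps its state $r$. In the other part, the element next to $y$ becomes a state $r'$, called a \emph{twin} of $r$. After all of $Y$ has been inserted, each twin receives the resolved slots of its original. All other slots of new states are pending.

For example, let $\LL=\{\mathtt{ada},\mathtt{cda},\mathtt{bd}\}$ and $T=X=\{\epsilon,\mathtt a,\mathtt{ada},\mathtt b,\mathtt{ad}\}$. Resolving $\mathtt c$ creates a state with the pending slot $\mathtt{cd}$. Resolving $\mathtt{cd}$ adds it to the run of $\mathtt{ad}$. Resolving $\mathtt{bd}$ then cuts this run. So $\mathtt{bd}$ becomes a state, $\mathtt{cd}$ becomes a twin of $\mathtt{ad}$, and $\mathtt{cda}$ is inserted next to $\mathtt{ada}$.

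\paragraph{Function \texttt{snapshot}.}
This function is called at the start of a phase, and what it computes stays fixed during the phase. The states existing at that moment are the \emph{old} states.

An old state is a \emph{guide} if it owns the first cell of a block. Let $\epsilon=g_1\prec\dots\prec g_h$ be the guides. A block whose first cell belongs to $g_i$ receives the \emph{index} $i$. When a block is split during the phase, both halves keep its index. \emph{Zone} $i$ consists of the strings $\alpha$ with $g_i\preceq\alpha\preceq g_{i+1}$, without the upper bound if $i=h$. Let $Q_i$ be the set of colors of the old states in zone $i$. The sets $Q_i$ are not computed in full.

Let $\omega(\alpha)$ be the number of guides having $\alpha$ as a prefix. If a guide $g$ is a proper prefix of another guide, it \emph{prefers} one letter $a$ that maximizes $\omega(ga)$. Otherwise it prefers no letter. A \emph{dyadic interval} is a set $J=\{x2^e+1,\dots,(x+1)2^e\}\subseteq[h]$ with integers $x,e\ge0$. It \emph{elects} $a$ if more than half of the guides with indices in $J$ prefer $a$. The \emph{hints} for index $i$ are
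\[
H_i=\{a: \text{some dyadic interval $J$ at distance at most $3|J|$ from $i$ elects $a$}\}.
\]

\paragraph{Rounds and the \texttt{while} loop.}
A state $z$ created during the phase is not a guide, so it lies in a unique zone $i$. On creation it is \emph{linked} with each of its neighbors $v$ in $T$ for which $c(z),c(v)\in Q_i$. It may also be linked with a neighbor that fails this condition; the analysis allows either choice. A link lasts as long as the two states are adjacent in $T$.

A pending slot $ua$ is \emph{ready} if at least one of the following holds:
\begin{itemize}
\item[(R1)] its block contains a resolved slot with last letter $a$;
\item[(R2)] $u$ is linked with a state $v$ such that $va$ is a resolved slot;
\item[(R3)] $a\in H_i$, where $i$ is the index of its block.
\end{itemize}
A round begins with a \emph{batch call}, which resolves all slots pending at that moment. It then resolves ready slots one at a time until none is left.

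\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{:}{}
\caption{\texttt{LinearWheeler}}\label{alg}
\KwIn{a minimum DFA $\DD$ and a bound $N$}
\KwOut{the minimum WDFA for $\LL$, unless more than $N$ cells are needed}
\Fn{$\resolve(Y)$}{
  \ForEach{$y\in Y$, in decreasing order}{
    insert $y$ into $X$; let $p$ and $s$ be its predecessor and successor (if any)\label{line:ins}\;
    \If{neither $p$ nor $s$ has the type of $y$}{
      add $y$ to $T$\label{line:fresh}\;
      \If{$s$ exists and has the type of $p$}{
        $r:=$ the state of the run that contained $p$ and $s$\;
        $r':=s$ if $r\preceq p$, and $r':=p$ otherwise\;
        add $r'$ to $T$ as a twin of $r$\;
      }
    }
  }
  \ForEach{twin $r'$ created above, in order of creation, with original $r$}{
    \lForEach{resolved slot $rb$}{insert $r'b$ into $X$\label{line:copy}}
  }
}
\Fn{$\mathtt{LinearWheeler}(\DD,N)$}{
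  $T:=X:=\{t_q:q\in Q\}$\;
  \For{phase $1,\dots,\ell$}{
    \texttt{snapshot}()\;
    \For{round $1,\dots,R$}{
      $\resolve(\text{the set of all pending slots})$\;
      \lWhile{some pending slot $y$ is ready}{$\resolve(\{y\})$}
    }
  }
  \Return{$\A$}\;
}
\end{algorithm}

\section{Analysis: Correctness, Completeness, and Runtime}\label{sec:analysis}

We prove three things. If the algorithm does not abort, no slot is pending at the end (Lemma~\ref{lem:complete}). Its output is then the minimum WDFA, and it aborts only if there is no WDFA within the bound (Lemma~\ref{lem:correct}). In both cases it takes $O(N)$ time (Lemma~\ref{lem:time}). All three rest on the following lemma, which is proved in Appendix~\ref{app:inv}.

\begin{lemma}[Invariants]\label{lem:inv}
The following hold initially and after every call to $\resolve$.
\begin{enumerate}
\item[(1)] \textbf{Configuration:} $(T,X)$ is a configuration. In particular, $T$ is prefix-closed and consecutive states have different types.
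\item[(2)] \textbf{Wheeler order:} $\A$ is a WDFA with order $\preceq$, and $\A(u)=u$ for all $u\in T$.
\item[(3)] \textbf{Types:} every string $\alpha$ readable in $\A$ lies in $P$ and has the type of $\A(\alpha)$.
\end{enumerate}
Moreover, every call $\resolve(Y)$ has the following properties.
\begin{enumerate}
\item[(4)] \textbf{Persistence:} a string $\alpha$ readable before the call is readable after it. If it reached the state $u$ before the call and $ua\in Y$, then $\alpha a$ is readable after the call.
\item[(5)] \textbf{Copies:} when Line~\ref{line:copy} inserts $r'b$, this string is adjacent to $rb$ in $X$.
\end{enumerate}
\end{lemma}

From now on, ``readable'' refers to the current automaton $\A$.

\paragraph{Completeness.}
Every iteration of the \texttt{while} loop resolves a slot, and at most $N$ slots are created, so the algorithm stops. We must show that it runs enough rounds. We begin with the elementary properties of a snapshot.

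\begin{lemma}\label{lem:zones}
The following hold throughout a phase.
\begin{enumerate}
\item[(a)] Any $2B$ consecutive old states include a guide, and every old state with at least $2B$ cells is a guide. In particular, a zone has at most $2B+1$ old states.
\item[(b)] Every cell in a block with index $i$ is owned by a state in zone $i$.
\item[(c)] $|H_i|\le7(\ell+1)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Blocks have fewer than $2B$ cells, so any $2B$ consecutive cells at the time of the snapshot include the first cell of a block. This gives (a). For (b), consider a block that receives index $i$. Its first cell belongs to $g_i$, and the first cell of the next block, if there is one, belongs to $g_i$ or $g_{i+1}$. All cells of the block, and of the blocks it is later split into, lie between these two cells. For (c), there are at most $\ell+1$ lengths of dyadic intervals, and at most seven intervals $J$ of each length lie within distance $3|J|$ of $i$.
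\end{proof}

Call $\A$ \emph{$k$-complete} if every string $t_q\gamma\in P$ with $q\in Q$ and $|\gamma|\le k$ is readable. The initial automaton is $0$-complete, and by Invariant~(4) completeness is never lost.

For the next three lemmas, fix a phase at whose start $\A$ is $k$-complete. Fix also a word $\pi=a_0\cdots a_{d-1}$ with $d\le k$ that labels a path of $\DD$. Put $\pi_j=a_0\cdots a_{j-1}$ and
\begin{align*}
S_j&=\{\delta(q,\pi_j): q\in Q \text{ and } \delta(q,\pi_j)\text{ is defined}\},\\
U_j&=\{u: u\text{ is an old state with suffix }\pi_j\},\\
G_j&=\{g\in U_j: g\text{ is a guide}\},\\
C_j&=\{\A(\alpha):\alpha\text{ is readable and has suffix }\pi_j\}.
\end{align*}
Only $C_j$ changes during the phase. A position $j\in\{0,\dots,d-1\}$ is \emph{good} if either
\begin{itemize}
\item $G_j=\emptyset$ and every $q\in S_j$ has a transition labeled $a_j$ in $\DD$, or
\item $G_j\ne\emptyset$ and at least $\frac78|G_j|$ of the guides in $G_j$ prefer $a_j$.
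\end{itemize}
The other positions are \emph{bad}.

\begin{lemma}\label{lem:small}
If $G_j=\emptyset$, there is an $i$ such that $S_j\subseteq Q_i$ and $C_j$ is contained in zone $i$ throughout the phase.
\end{lemma}
\begin{proof}
The strings with suffix $\pi_j$ form an interval without a guide, so they all lie in one zone $i$. Since $\A(g)=g$ for every guide $g$, Lemma~\ref{lem:mono} shows that $C_j$ lies in zone $i$ as well. Let $\delta(q,\pi_j)\in S_j$. By $k$-completeness, $t_q\pi_j$ is readable at the start of the phase. At that time it reaches an old state in zone $i$, whose color is $\delta(q,\pi_j)$ by Invariant~(3).
\end{proof}

\begin{lemma}[Bad positions are few]\label{lem:bad}
Fewer than $R$ positions are bad.
\end{lemma}
\begin{proof}
Since $S_{j+1}$ is the image of $S_j$ under the partial map $\delta(\cdot,a_j)$, the sizes $|S_j|$ do not increase. At a bad position with $G_j=\emptyset$ we have $|S_{j+1}|<|S_j|\le2B+1$, by Lemmas~\ref{lem:small} and~\ref{lem:zones}(a). So there are at most $2B+1$ such positions.

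Divide the bad positions with $G_j\ne\emptyset$ into $\ell+1$ groups, placing $j$ in group $e$ if $2^e\le|U_j|<2^{e+1}$. Fix a nonempty group $e$. Call $(j,g)$ a \emph{miss} if $j$ is in the group, $g\in G_j$, and $g$ does not prefer $a_j$. We count the misses in two ways.

The set $U_j$ is an interval of the old states, so Lemma~\ref{lem:zones}(a) gives
\[
|G_j|\ \ge\ \max\left(1,\left\lfloor\frac{|U_j|}{2B}\right\rfloor\right)\ \ge\ \frac{2^e}{4B}.
\]
Each position of the group therefore occurs in more than $2^e/(32B)$ misses.

Let $j_0$ be the first position of the group. The old states are prefix-closed, so in every miss $(j,g)$ we have $g=va_{j_0}\cdots a_{j-1}$ for some $v\in U_{j_0}$. Consider two misses $(j,g)$ and $(j',g')$ with the same $v$ and $j<j'$. Then $ga_j$ is a prefix of $g'$. Hence $g$ prefers some letter $b\ne a_j$, and $\omega(gb)\ge\omega(ga_j)$. It follows that
\[
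\omega(g')\le\omega(ga_j)\le\omega(g)/2 .
\]
As $1\le\omega\le2^\ell$ on guides, each $v$ accounts for at most $\ell+1$ misses. So there are fewer than $2^{e+1}(\ell+1)$ misses.

Comparing the two counts, the group has fewer than $64B(\ell+1)$ positions. The total number of bad positions is at most $2B+1+64B(\ell+1)^2<R$.
\end{proof}

\begin{lemma}[Good positions need no batch]\label{lem:good}
Let $\alpha\pi\in P$ and let $j$ be good. If $\alpha\pi_j$ is readable at the end of a round of the phase, then so is $\alpha\pi_{j+1}$.
\end{lemma}
\begin{proof}
Let $u=\A(\alpha\pi_j)$ at the end of the round. By Invariant~(3), $ua_j$ is a slot. Suppose it is pending. We exhibit a ready slot, which contradicts the end of the \texttt{while} loop.

\emph{Case 1: $G_j=\emptyset$.} First, $C_j$ is an interval of $T$. Indeed, let $\A(\beta)\prec v\prec\A(\beta')$, where $v\in T$ and both $\beta$ and $\beta'$ have suffix $\pi_j$. Since $\A(v)=v$, Lemma~\ref{lem:mono} gives $\beta\prec v\prec\beta'$. So $v$ has suffix $\pi_j$ and belongs to $C_j$.

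Every state of $C_j$ has its color in $S_j$, and thus has a slot with letter $a_j$. One of these slots is resolved, because $t_q\pi_{j+1}$ is readable for $q=c(\alpha)$ by $k$-completeness. The slot of $u\in C_j$ is pending. So there are adjacent states $v,v'\in C_j$ with $va_j$ resolved and $v'a_j$ pending.

The first batch call of the phase resolved all pending slots of old states, so $v'$ is not old. Hence the younger of $v$ and $v'$ was created in this phase. States are never removed, so the two have been adjacent ever since. By Lemma~\ref{lem:small}, both lie in a zone $i$ and have their colors in $Q_i$. They are therefore linked, and $v'a_j$ is ready by (R2).

\emph{Case 2: $G_j\ne\emptyset$.} Write $G_j=\{g_{i_1},\dots,g_{i_2}\}$. The strings with suffix $\pi_j$ form an interval, so $g_{i_1-1}\prec\alpha\pi_j\prec g_{i_2+1}$, where a bound is dropped if its guide does not exist. By Lemma~\ref{lem:mono}, $g_{i_1-1}\preceq u\preceq g_{i_2+1}$. By Lemma~\ref{lem:zones}(b), the index $i$ of the block of $ua_j$ satisfies $i_1-2\le i\le i_2+1$.

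Let $e$ be the largest integer with $2^{e+1}-1\le|G_j|$. Then $\{i_1,\dots,i_2\}$ contains a dyadic interval $J$ of length $2^e$, and $|G_j|\le4|J|-2$. At most $|G_j|/8<|J|/2$ guides of $G_j$ fail to prefer $a_j$, so $J$ elects $a_j$. The distance from $i$ to $J$ is at most $|G_j|-|J|+2\le3|J|$. Thus $a_j\in H_i$, and $ua_j$ is ready by (R3).
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If Algorithm~\ref{alg} does not abort, no slot is pending when it returns.
\end{lemma}
\begin{proof}
By Invariant~(4), if $\beta$ is readable before a batch call and $\beta a\in P$, then $\beta a$ is readable after it. We use this to show that a phase turns a $k$-complete automaton into a $(2k+1)$-complete one.

Let $t_q\gamma\in P$ with $|\gamma|\le2k+1$. Write $\gamma=\gamma'\pi$ with $|\gamma'|\le k+1$ and $|\pi|\le k$, and put $\alpha=t_q\gamma'$. The string $\alpha$ is readable after the first batch call of the phase. At the end of each round, consider the largest $j$ for which $\alpha\pi_j$ is readable. By Lemma~\ref{lem:good}, either $j=|\pi|$ or $j$ is bad. In the second case the next batch call increases $j$. If $\alpha\pi$ were not readable after $R$ rounds, we would have met $R$ distinct bad positions, contrary to Lemma~\ref{lem:bad}.

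After $\ell$ phases, $\A$ is therefore $(2^\ell-1)$-complete. Taking $q=q_0$, every string of $P$ of length at most $N-1$ is readable. Let $ua$ be a slot. Since $T$ is prefix-closed, $|ua|\le|T|$. There are $|T|$ head cells and at least one other cell, so $|T|\le N-1$. Hence $ua$ is readable. As $\A(u)=u$, the slot $ua$ is resolved.
\end{proof}

\paragraph{Correctness.}
The next argument is the one behind the Myhill--Nerode theorem for Wheeler languages~\cite{ADPP}. It is also used in the termination proof of~\cite{BCPP}.

\begin{lemma}[Correctness]\label{lem:correct}
If Algorithm~\ref{alg} returns, its output is the minimum WDFA for $\LL$. If it aborts, no WDFA for $\LL$ has at most $N$ states and transitions in total.
\end{lemma}
\begin{proof}
Let $(T,X)$ be any configuration and $\MM$ any WDFA for $\LL$. All strings of $P$ are readable in $\MM$. Two of them that reach the same state of $\MM$ have the same type. Indeed, they are Myhill--Nerode equivalent, and either both are empty or they end with the same letter by (W1). The map $u\mapsto\MM(u)$ is non-decreasing on $T$ by Lemma~\ref{lem:mono}, and consecutive states have different types. So this map is injective. For every slot $ua$, the state $\MM(u)$ has a transition labeled $a$. Hence $\MM$ has at least $|T|$ states, and at least as many transitions as there are slots.

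If the algorithm aborts, completing the interrupted call would give a configuration with more than $N$ cells. This proves the second statement. If it returns, all slots are resolved by Lemma~\ref{lem:complete}. Invariant~(3) and induction on length then show that the readable strings are exactly those of $P$, and that each reaches a state of its own color. Thus the WDFA $\A$ accepts $\LL$, and it is minimum by the first paragraph.
\end{proof}

\paragraph{Runtime.}
We need two lemmas on batched updates, both proved in Appendix~\ref{app:batch}. The first extends a technique that Munro et al.~\cite[Appendix A.2]{MNN} use for logarithmically many batches. For lists of polylogarithmic length, a constant amortized number of label changes was obtained by Bul\'anek et al.~\cite{BKS}.

\begin{lemma}[Labels]\label{lem:labels}
Suppose a linked list grows from empty to $t\le N$ elements by $\ell^{O(1)}$ nonempty batches of insertions, each given by pointers to its elements. One can maintain $O(\ell)$-bit integer labels that strictly increase along the list in $O(t)$ total time, and hence with $O(t)$ label changes.
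\end{lemma}

\begin{lemma}[Batched search]\label{lem:search}
Suppose an initially empty set of $O(\ell)$-bit keys undergoes $\ell^{O(1)}$ batches, each consisting of insertions, of deletions, or of predecessor queries, with $O(N)$ operations in total. The batches can be processed online in $O(N)$ total time.
\end{lemma}

\begin{lemma}[Runtime]\label{lem:time}
Algorithm~\ref{alg} can be implemented deterministically in $O(N)$ time and space.
\end{lemma}

Before giving the implementation, we derive the two theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:budget}]
A WDFA with at most $M$ transitions has at most $M+1$ states. So Theorem~\ref{thm:budget} follows from Lemmas~\ref{lem:correct} and~\ref{lem:time} with $N=2M+1$. For Theorem~\ref{thm:main}, try $M=m,2m,4m,\dots$ until an automaton is returned. This happens at the latest for the first $M\ge m_w$, so the costs add up to $O(m_w)$.
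\end{proof}

\paragraph{Implementing Dynamic Data Structures.}
The rest of this section proves Lemma~\ref{lem:time}. Nothing is ever removed from $T$, $X$, or the list of cells, and each has at most $N$ elements. Counting the two halves of a split block as new blocks, only $O(1+N/B)$ blocks ever exist. All structures below take linear space. Terms of order $\ell^{O(1)}\sqrt N$ are absorbed in $O(N)$.

\subparagraph{States and slots.}
The sets $T$ and $X$ are sorted doubly linked lists. A state stores its color and an array of its slots, parallel to the adjacency list of its color in $\DD$. A slot stores its owner, its type, and pointers to its cell and to its entry in $X$, if any. The pending slots are also kept in an unordered list. We maintain $X$ in the structures (T3) and (T4), with the states as the marked elements, and we maintain the trie $T$ in (T5).

Suppose the position of $y$ in Line~\ref{line:ins} is known. Then (T3) gives the nearest state before $y$, and the list $T$ gives the nearest state after it. This locates the new states in $T$ and in the list of cells. If a run is cut, $r$ is the one of these two nearest states that has the type of $p$. The positions in Line~\ref{line:copy} are known by Invariant~(5), and scanning the slots of $r$ costs $O(1+\deg r')$. So $\resolve$ costs $O(1)$ amortized time per new element of $X$ and per new cell, once the positions in Line~\ref{line:ins} are supplied. The initialization takes $O(m)$ time, and one scan of $X$ produces the output.

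\subparagraph{Positions in a batch call.}
There are $\ell R=O(\ell^7)$ batch calls. Just before each of them, we pass the cells that have no \emph{global label} yet to Lemma~\ref{lem:labels}, as one batch. The \emph{key} of a slot is the pair formed by its last letter and the global label of its cell. The order of the keys is exactly the order $\preceq$ of the slots.

The keys of the resolved slots are stored in the structure of Lemma~\ref{lem:search}, which is brought up to date only at these moments. We delete the keys whose labels have changed and then insert all missing keys. Next we query the predecessor of each pending slot; if it has none, its predecessor in $X$ is $\epsilon$. Finally we radix sort the set $Y$ of pending slots in $O(|Y|+\sqrt N)$ time. The first loop of $\resolve$ inserts only elements of $Y$, and does so in decreasing order. Each of them therefore goes immediately after the predecessor just computed.

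There are $O(N)$ label changes, and each slot is queried at most once. The total cost is $O(N)$.

\subparagraph{Blocks and rule (R1).}
Each block labels its own cells by a separate instance of Lemma~\ref{lem:labels}, in which every insertion is a batch. It keeps two small sets, one for its resolved slots and one for its pending slots, keyed by last letter and local label. When labels change, the old keys are deleted and then the new ones inserted. After a split, the structures of both halves are built anew. A block costs $O(B)$ time over its life, so all blocks cost $O(N)$.

To test (R1) for $ua$, we look up the predecessor and successor of its key among the resolved slots of its block. If one of them has last letter $a$, it is a neighbor of $ua$ in $X\cup\{ua\}$, because a block consists of consecutive cells. So the test takes $O(1)$ time and gives the position.

\subparagraph{Links and rule (R2).}
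A link between $z$ and $v$ is stored as mutual pointers between the slots $za$ and $va$, for each letter $a$ for which both exist. A slot has one such pointer per side. A pointer is ignored once the two owners are no longer adjacent. Testing (R2) then takes $O(1)$ time. It also gives the position, since slots of adjacent states with the same letter have no element of $X$ between them.

It remains to list the common letters of a new state $z$ and a neighbor $v$ in $O(1+\deg z)$ time, without hashing. Put $K=B\ell^2\ge2B$. At initialization we cut every adjacency list of $\DD$ into pieces of $K$ letters, the last possibly shorter, and store each piece as a small set. If $\deg v\le K(1+\deg z)$, we sweep the letters of $z$ and the pieces of $c(v)$ together, in time $O(1+\deg z+\deg v/K)=O(1+\deg z)$. In this case we always create the link.

Now let $\deg v>K(1+\deg z)$. By Lemma~\ref{lem:zones}(b), the zone $i$ of $z$ is the index of the block of its head cell. A link is required only if $c(z),c(v)\in Q_i$. In that case an old state of zone $i$ has color $c(v)$. It is a guide by Lemma~\ref{lem:zones}(a), so it is $g_i$ or $g_{i+1}$. We prepare for this during \texttt{snapshot}. For each guide $g$ with $\deg g>K$, we scan the $O(B)$ old states in the at most two zones containing $g$. For each color $q$ found there with $K(1+\deg q)<\deg g$, we find the common letters of $q$ and $c(g)$ by binary search. The resulting lists, with positions in both adjacency lists, are stored at $g$ in a small set keyed by $q$. This costs
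\[
O(B+B\ell\deg g/K)=O(\deg g/\ell)
\]
for $g$, hence $O(N/\ell)$ per phase and $O(N)$ overall. When $z$ is created, we look up $c(z)$ at those of $g_i,g_{i+1}$ that have color $c(v)$, and we create the link if a list is found. All required links are created in this way.

\subparagraph{Hints and rule (R3).}
In \texttt{snapshot}, one pass over the blocks yields the guides and the indices. By (T5) and binary search, the longest common prefix of two guides and the letters following it can be found in $O(\ell^2)$ time. We can thus sort the guides \emph{lexicographically} in $O(h\ell^3)$ time. A scan of this order with a stack finds, for each guide other than $\epsilon$, its longest proper prefix that is a guide, and the letter after that prefix. Subtree sizes in the resulting tree of guides give the nonzero values $\omega(ga)$, and hence the preferred letters. Sorting the preferences within each dyadic interval gives all elected letters in $O(h\ell^2)$ time. Each $H_i$ is stored as a small set, so (R3) is tested in $O(1)$ time. All $\ell$ snapshots together cost $O((1+N/B)\ell^4)=O(N)$.

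If a slot $ua$ is ready only by (R3), we find its position by a search in the tree (T4). Comparing $ua$ with $vb\in X$ requires comparing $a$ with $b$, and possibly $u$ with $v$. Both $u$ and $v$ are leaves of the same tree, so we compare them by climbing towards the root in $O(\ell)$ time. The search takes $O(\ell^2)$ time. Afterwards the block contains a resolved slot with last letter $a$, and (R1) applies to this letter until the block is split. By Lemma~\ref{lem:zones}(c), a block causes $O(\ell)$ searches in each of the $\ell$ phases. All searches together cost $O((1+N/B)\ell^4)=O(N)$.

\subparagraph{Finding ready slots.}
We keep a stack of candidates, with repetitions allowed, and push slots on three occasions.
\begin{itemize}
\item When a slot is created, we push it.
\item When a slot $ua$ is resolved, we push the at most two slots it points to through links. We also push one pending slot with last letter $a$ from its block, if there is one.
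\item When a block is split, we push all its pending slots.
\end{itemize}
This makes $O(N)$ pushes. The \texttt{while} loop pops a slot, resolves it if it is pending and ready, and discards it otherwise. It ends when the stack is empty.

Two properties hold before each pop. First, every slot that is ready by (R2) is on the stack. Second, if a block has pending slots with last letter $a$ and they are ready by (R1) or (R3), then one of them is on the stack. Both hold after a batch call, because every pending slot was created during that call. They are preserved by the pushes above, since a new link can make only slots of the new state ready. A discarded slot is needed for neither property. So no slot is ready when the stack is empty. This completes the proof of Lemma~\ref{lem:time}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:inv}}\label{app:inv}

We first show that Invariants (2) and (3) hold in every configuration. The map $\st$ is non-decreasing and preserves types. The state $\epsilon$ is alone in its run, so it has no incoming transition. Any other state has the form $ua$ with $u\in T$, and it is the target of the transition $(u,a,ua)$. Hence $T$ is prefix-closed and $\A(u)=u$ for all $u\in T$.

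Let $ua$ and $vb$ be resolved slots. If $a\prec b$, then $\st(ua)\prec\st(vb)$, because these strings end with $a$ and $b$. If $a=b$ and $u\prec v$, then $ua\prec va$, and so $\st(ua)\preceq\st(va)$. This proves (2). Invariant (3) follows by induction on length. If $u=\A(\alpha)$ has the color of $\alpha$ and $ua\in X$, then $\alpha a$ lies in $P$ and has the type of $ua$, which is the type of $\st(ua)$.

\paragraph{Initialization.}
The strings $t_q$ form a prefix-closed subset of $P$ and have distinct colors. Each of them is a run, so they form a configuration.

\paragraph{Maintenance.}
Consider a call $\resolve(Y)$ on a configuration.

\emph{Invariants (1) and (5).} Only slots are added to $X$, and only elements of $X$ are added to $T$, so the required inclusions persist. Consider the insertion of $y$ in the first loop. If a neighbor has the type of $y$, then $y$ joins the run of that neighbor and no run is cut. Otherwise $\{y\}$ is a new run, and $y$ becomes its state. An existing run is cut exactly when $p$ and $s$ have the same type, and then $r$ lies in one part and $r'$ in the other. So every run has exactly one state after each iteration. When $r'$ is created, $y$ is the only state between $r$ and $r'$.

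Now consider the moment at which the second loop treats $r'$. A state strictly between $r$ and $r'$ is either $y$ or was created after $r'$. None of these has a resolved slot yet. Indeed, $Y$ contains no slot of a state created in this call, states from Line~\ref{line:fresh} receive no copies, and later twins have not been treated. An element of $X$ strictly between $rb$ and $r'b$ would be a resolved slot $vb$ with $v$ strictly between $r$ and $r'$. So there is none, which proves (5). Since $c(r')=c(r)$, the string $r'b$ is a slot with the type of $rb$. It joins the run of $rb$ and cuts no run. This proves (1).

\emph{Invariant (4).} Let $T,X,\st,\A$ refer to the time before the call, and $T',X',\st',\A'$ to the time after it. Call $v\in T'$ a \emph{copy} of $u\in T$ if $v=u$, or if $v$ was created in this call as a twin of a copy of $u$. We use two observations.
\begin{itemize}
\item[(i)] If $x\in X$, then $\st'(x)$ is a copy of $\st(x)$. This holds because the state of the run containing $x$ can only change from a state to a twin of that state.
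\item[(ii)] If $v$ is a copy of $u$ and $ub\in X\cup Y$, then $vb\in X'$ and $\st'(vb)=\st'(ub)$. This follows by induction along the chain of twins from $u$ to $v$. The slot $ub$ is resolved when the second loop starts. That loop treats the chain in order, puts each copied slot in the run of its original, and cuts no run.
\end{itemize}
We claim that $\A'(\alpha)$ exists and is a copy of $\A(\alpha)$ whenever $\alpha$ is readable in $\A$. This is clear for $\epsilon$. Assume it for $\alpha$, and put $u=\A(\alpha)$ and $v=\A'(\alpha)$. If $ub\in X$, then (ii) gives $\A'(\alpha b)=\st'(vb)=\st'(ub)$. By (i) this is a copy of $\st(ub)=\A(\alpha b)$, which proves the claim. Finally, if $ua\in Y$, then $va\in X'$ by (ii), so $\alpha a$ is readable in $\A'$.\qed

\section{Proofs of Lemmas~\ref{lem:labels} and~\ref{lem:search}}\label{app:batch}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
We first describe a \emph{step}. Suppose all existing labels are positive multiples of $2\mu$, and $b$ elements have no label. The step labels the whole list with positive multiples of $\mu$ in $O(b)$ time.

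Regard the unlabeled elements as opening brackets and the labeled ones as closing brackets, and match them as usual. Let the \emph{tail} be the part of the list starting at the first unmatched opening bracket, if there is one. The \emph{segments} are the tail and the stretches spanned by the outermost matched pairs before it. They contain all unlabeled elements, and at most $b$ labeled ones. To find them, scan right from each unlabeled element not yet visited until it is matched or the list ends, jumping over stretches scanned earlier. A stretch that is jumped over becomes part of the current one, so it is jumped over only once. This takes $O(b)$ time.

Consider a segment other than the tail, with $d$ unlabeled and $d$ labeled elements. Let $x$ be the label just before it, or $0$ at the front of the list. The last element of the segment has a label of at least $x+2d\mu$, which we keep. The other elements receive $x+\mu,\dots,x+(2d-1)\mu$. In the tail, all elements receive $x+\mu,x+2\mu,\dots$ in the same way. The element just before a segment is either outside all segments or the last element of one, so its label $x$ does not change. The labels are thus strictly increasing. We record the changes, so that the step can be undone in $O(b)$ time.

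Let the number of batches be less than $\ell^\kappa$, for a constant integer $\kappa$. We keep a stack of steps, where a step of \emph{level} $e$ labels the elements of $\ell^e$ consecutive batches. A new batch is labeled by a step of level $0$. Whenever the top $\ell$ steps have the same level $e$, we undo them and label all their elements by one step of level $e+1$. The levels are less than $\kappa$, so every element is among the unlabeled elements of at most $\kappa$ steps. The total time is $O(\kappa t)$.

The stack never holds more than $\kappa\ell$ steps, and the step at height $j$ uses $\mu=2^{\kappa\ell-j}$. A newly assigned label exceeds the preceding label by $\mu$, and the rank of an element that keeps its label does not decrease in a step. By induction, the $i$-th label is at most $i\,2^{\kappa\ell}$. So labels have $O(\ell)$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
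Let $b=\ell^{O(1)}$ bound the number of batches. Partition the universe into a sorted list of ranges, each holding fewer than $2b$ keys in a small set. A range that reaches $2b$ keys is split at its median in $O(b)$ time, and ranges are never merged. A range is split only after at least $b$ insertions into it. So the splits cost $O(N)$ in total, and there are $O(1+N/b)$ ranges.

A batch of $t$ operations is radix sorted in $O(t+\sqrt N)$ time. We then sweep the batch and the ranges together, remembering the largest key in the ranges already passed. Each operation takes $O(1)$ time in the small set of its range. A query with no predecessor in its own range is answered by the remembered key. The total time is $O(N+b(\sqrt N+1+N/b))=O(N)$.
\end{proof}

\end{document}
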